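\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vr}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\Wass}{\operatorname{Wass}}
\newcommand{\e}{\varepsilon}
\newcommand{\bw}{\overline{w}}
\newcommand{\dto}{\stackrel{D}{\rightarrow}}

\title[The Exact Rate of Normal Approximation in Motif Estimation]{Motif Estimation via Subgraph Sampling:\\ The Exact Rate of Normal Approximation}
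\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose the vertices of a network are retained independently with probability $p$, and the number of copies of a fixed motif is estimated from the induced subgraph by the Horvitz--Thompson (HT) estimator. Bhattacharya, Das, and Mukherjee proved that for $p\le 1/20$ the Wasserstein distance from the standardized estimator to the normal law is at most a constant times the square root of its fourth cumulant. We determine the exact order of this distance. An explicit function $L$ of the local motif counts bounds both the Wasserstein and the Kolmogorov distance, for every network and every $p\in(0,1)$, and both distances are of order exactly $L$ when $p\le 1/2-\delta$. For arbitrary sequences of networks and sampling ratios, the HT estimator is asymptotically normal if and only if $L\to0$, which is a Lindeberg condition. We deduce a third moment theorem for $p<1/2$ and a fourth moment theorem for $p<(3-\sqrt3)/6$, both in Kolmogorov distance. Each fails at its endpoint, for every motif.
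\end{abstract}

\maketitle

\section{Introduction}

Large networks are often seen only through a sample, and statements about the whole network must then account for the sampling error. The estimation of subgraph totals from such data goes back to Frank \cite{Frank}. In the simplest design the vertices are kept independently and the induced subgraph is recorded. The natural estimate of a motif count is then the Horvitz--Thompson (HT) estimator, whose minimax properties were studied by Klusowski and Wu \cite{KW}. Confidence intervals based on this estimator rely on a normal approximation, so one needs to know when that approximation holds and how accurate it is.

The basic results are due to Bhattacharya, Das, and Mukherjee \cite{BDM}. For sampling ratios at most $\frac1{20}$, they bounded the Wasserstein distance to normality by the square root of the fourth cumulant \cite[Theorem 2.3]{BDM}, in analogy with the fourth moment theorem of Nualart and Peccati \cite{NP}. In the same range they characterized asymptotic normality by the second and fourth moments of a truncated statistic \cite[Theorem 2.5]{BDM}. Mani and Mikulincer \cite[Section 1.2]{MM} pointed out that larger ratios were left open. They noted that at ratio $\frac12$ a fourth moment theorem holds when no vertex is influential, and suggested that influential vertices should govern the phenomenon. More recently, Daniel and Mukherjee \cite{DM} obtained joint normal approximations for sampled biclique counts under a codegree condition. Athreya et al.\ \cite{ABD} found third and fourth moment theorems for a related quadratic statistic, the number of monochromatic edges in a biased two-coloring. General upper bounds for sums with this kind of dependence are given in \cite{BKR} for the Wasserstein distance and in \cite{CSZ,ER,PS} for the Kolmogorov distance; see \cite{ET} for Poisson $U$-statistics.

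In this paper we prove matching upper and lower bounds for the error of the normal approximation, valid for every motif and every network. We also characterize asymptotic normality with no restriction on the sampling ratio. The model is described in Section \ref{sec:model} and the results are summarized in Section \ref{sec:summary}.

\subsection{The Subgraph Sampling Model}\label{sec:model}

Fix a connected graph $H$ with $r\ge2$ vertices. Let $G_n$ be a finite simple graph containing $N(H,G_n)>0$ copies of $H$. Let $\{X_v\}_{v\in V(G_n)}$ be i.i.d.\ $\mathrm{Ber}(p_n)$ variables, where $p_n\in(0,1)$ is the \emph{sampling ratio}. Put $q_n=1-p_n$, and $X_A=\prod_{v\in A}X_v$ for $A\subseteq V(G_n)$. The observed count and the HT estimator are
$$T(H,G_n)=\sum_{H'}X_{V(H')},\qquad \widehat N(H,G_n)=p_n^{-r}\,T(H,G_n),$$
where $H'$ ranges over the copies of $H$ in $G_n$. With $\sigma_n^2=\vr[T(H,G_n)]$, the standardized estimator is
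$$Z(H,G_n)=\frac{\widehat N(H,G_n)-N(H,G_n)}{p_n^{-r}\sigma_n}.$$
As in \cite{BDM}, the \emph{local count} $t_H(A)$ is the number of copies of $H$ whose vertex set contains $A$.

\subsection{Summary of Results}\label{sec:summary}

\begin{itemize}
\item We define a quantity $L(H,G_n)$ from the local counts. It bounds the Kolmogorov and Wasserstein distances from $Z(H,G_n)$ to $N(0,1)$ for all $p_n$. When $p_n\le\frac12-\delta$, both distances are also bounded below by a constant multiple of it (Theorem \ref{thm:rate}).
\item For any sequence $p_n\in(0,1)$, asymptotic normality is equivalent to a Lindeberg condition on the local counts (Theorem \ref{thm:clt}). The confidence interval of \cite{BDM} is valid whenever this condition holds (Proposition \ref{ppn:variance}).
\item A third moment bound holds for $p_n<\frac12$. It implies a fourth moment bound for $p_n<\frac{3-\sqrt3}{6}$. Neither interval can be extended (Theorem \ref{thm:moments}).
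\item We compute the exact rates for bounded degree, dense, and Erd\H os--R\'enyi graphs (Corollary \ref{cor:graphs}).
\end{itemize}

\subsection{Asymptotic Notations}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $r$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Further dependence of the constant is shown by subscripts. We write $Y_n=\Theta_P(b_n)$ if $Y_n/b_n$ and $b_n/Y_n$ are both tight. Minima and maxima are denoted by $\wedge$ and $\vee$. With $\Phi$ the standard normal distribution function, the Kolmogorov and Wasserstein distances from $Y$ to $N(0,1)$ are
$$\Kol(Y)=\sup_z|\Pr(Y\le z)-\Phi(z)|,\qquad \Wass(Y)=\int|\Pr(Y\le z)-\Phi(z)|\,\mathrm dz.$$

\section{Statements of the Main Results}\label{sec:main}

\subsection{The Rate of Normal Approximation}

For non-empty $A\subseteq V(G_n)$ with $|A|\le r$, define the rescaled local count $w_A$, and sum over all such sets:
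\begin{equation}\label{eq:L}
w_A:=\frac{p_n^{r-|A|}\,t_H(A)}{\sigma_n},\qquad L(H,G_n):=q_n\sum_{A}p_n^{|A|}\,w_A^2\,(1\wedge w_A).
\end{equation}
Given that $A$ is sampled, $w_A$ is the expected number of observed copies through $A$, in units of $\sigma_n$.

\begin{theorem}\label{thm:rate}
For every graph $G_n$, the statistic $Z=Z(H,G_n)$ satisfies the following.
\begin{enumerate}
\item[(a)] For all $p_n\in(0,1)$,
$$\Kol(Z)\vee\Wass(Z)\lesssim L(H,G_n).$$
\item[(b)] For all $p_n\in(0,\frac12)$,
$$\Kol(Z)\wedge\Wass(Z)\gtrsim(1-2p_n)^4\,L(H,G_n).$$
\end{enumerate}
In particular, $\Kol(Z)\asymp_\delta\Wass(Z)\asymp_\delta L(H,G_n)$ when $p_n\le\frac12-\delta$.
\end{theorem}

The proof is given in Section \ref{sec:proof}, for all polynomials of bounded degree with non-negative coefficients. Both parts use a zero-bias coupling that changes at most $2r$ sampling indicators. For (a), we show that this change rarely moves $Z$ across a given level. For (b), we use that when $p_n<\frac12$ the change raises the mean of every increasing concave function of $Z$. Errors from different parts of the graph therefore cannot cancel. At $p_n=\frac12$ the distances are not bounded below by any constant multiple of $L(H,G_n)$ (Example \ref{ex:half}).

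\begin{remark}
The first bound in \cite[Theorem 2.3]{BDM}, which holds for $p_n$ bounded away from $1$, is the square root of a sum over connected quadruples of copies of $H$. By \eqref{eq:common} and \eqref{eq:LM} below, $L(H,G_n)$ is at most a constant times that bound. So part (a) contains it, apart from the dependence of the constant on $r$, which we do not track. For sums of independent variables, (a) is the classical Berry--Esseen bound with truncated moments (see \cite[Chapter 3]{CGS}), and reverse inequalities were studied by Hall and Barbour \cite{HB}.
\end{remark}

\subsection{Asymptotic Normality of the HT Estimator}

Although the lower bound stops at $\frac12$, the quantity $L(H,G_n)$ decides asymptotic normality for all sampling ratios.

\begin{theorem}\label{thm:clt}
For any graphs $G_n$ and any $p_n\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z(H,G_n)\dto N(0,1)$.
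\item[(b)] $L(H,G_n)\to0$.
\item[(c)] For every $\e>0$,
$$\frac{q_n}{\sigma_n^2}\sum_{1\le|A|\le r}p_n^{2r-|A|}\,t_H(A)^2\,\ind\{p_n^{r-|A|}t_H(A)>\e\sigma_n\}\to0 .$$
\end{enumerate}
If $p_n$ is bounded away from $0$ and $1$, they are also equivalent to
\begin{equation}\label{eq:noether}
\max_{v}t_H(\{v\})^2=o\Big(\sum_{v}t_H(\{v\})^2\Big).
\end{equation}
\end{theorem}

Condition \eqref{eq:noether} says that no vertex is influential in the sense of \cite{MM}, that is, $\max_vt_H(\{v\})=o(\sigma_n)$. For a fixed sampling ratio this alone is necessary and sufficient, with no moment condition. In particular, a central limit theorem at one fixed ratio implies one at every fixed ratio.

For inference, \cite{BDM} introduced the unbiased variance estimate
$$\widehat\sigma_n^2=\sum_{H_1,H_2}\big(1-p_n^{|V(H_1)\cap V(H_2)|}\big)X_{V(H_1)\cup V(H_2)},$$
where the sum is over ordered pairs of copies of $H$. They proved its consistency under a condition of fourth moment type \cite[Proposition 2.4]{BDM}. The next result shows that asymptotic normality is enough.

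\begin{proposition}\label{ppn:variance}
For all $p_n\in(0,1)$, we have $\Ex|\widehat\sigma_n^2/\sigma_n^2-1|\lesssim\sqrt{L(H,G_n)}$. Hence, whenever $Z(H,G_n)\dto N(0,1)$, the interval $\widehat N(H,G_n)\pm\Phi^{-1}(1-\frac\alpha2)\,p_n^{-r}\widehat\sigma_n$ contains $N(H,G_n)$ with probability tending to $1-\alpha$.
\end{proposition}

\subsection{The Third and Fourth Moment Phenomena}

Let $p_*=\frac{3-\sqrt3}{6}\approx0.2113$, the smaller root of $6p(1-p)=1$.

\begin{theorem}\label{thm:moments}
Let $Z=Z(H,G_n)$.
\begin{enumerate}
\item[(a)] If $p_n<\frac12$, then $\displaystyle\Kol(Z)\vee\Wass(Z)\lesssim\frac{\Ex[Z^3]}{1-2p_n}$.
\item[(b)] If $p_n<p_*$, then $\displaystyle\Kol(Z)\vee\Wass(Z)\lesssim\Ex[Z^3]\lesssim\sqrt{\frac{\Ex[Z^4]-3}{1-6p_nq_n}}$.
\item[(c)] For every $H$ there are graphs $G_n$ such that $Z$ has a two-point limit law at every fixed sampling ratio, while $\Ex[Z^3]\to0$ for $p_n=\frac12$ and $\Ex[Z^4]\to3$ for $p_n=p_*$.
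\end{enumerate}
\end{theorem}

\begin{remark}
The value $p_*$ is known to be exceptional for linear forms in Bernoulli variables \cite{DK}. For monochromatic edges, the third moment phenomenon and the exceptional values $\frac12$ and $p_*$ appear in \cite{ABD}, where larger fixed probabilities are treated as well. Those statistics have degree at most two, whereas Theorem \ref{thm:moments} covers motifs of every size.
\end{remark}

\subsection{Exact Rates for Graph Ensembles}

\begin{corollary}\label{cor:graphs}
Suppose $p_n\le\frac12-\delta$ for a fixed $\delta>0$. Let $d_n$ be either $\Kol(Z(H,G_n))$ or $\Wass(Z(H,G_n))$, computed conditionally on $G_n$.
\begin{enumerate}
\item[(a)] If $G_n$ has maximum degree at most $D$, then $d_n\asymp_{\delta,D}1\wedge(p_n^rN(H,G_n))^{-1/2}$.
\item[(b)] If $G_n$ has $n$ vertices, $N(H,G_n)\ge cn^r$, and $np_n\ge1$, then $d_n\asymp_{\delta,c}(np_n)^{-1/2}$.
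\item[(c)] Let $G_n\sim\mathcal G(n,\theta_n)$ and $\Psi_n=\min_F(np_n)^{|V(F)|}\theta_n^{|E(F)|}$, where $F$ ranges over the subgraphs of $H$ with at least one vertex. If $\Psi_n\to\infty$, then $d_n=\Theta_P(\Psi_n^{-1/2})$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) show that the Wasserstein bounds of \cite{BDM} for these graphs are optimal and also hold in Kolmogorov distance. In case (c), the bound of \cite[Theorem 2.8]{BDM} is $(np_n\theta_n^{m(H)})^{-1/2}$, with $m(H)=\max_F|E(F)|/|V(F)|$, and the true rate can be polynomially smaller. For triangles with $p_n=n^{-1/4}$ and $\theta_n=n^{-1/2}$, that bound is $n^{-1/8}$ and the true rate is $n^{-3/8}$.

\subsection{Organization}

Theorem \ref{thm:rate} is proved in Section \ref{sec:proof}, and open questions are discussed in Section \ref{sec:discussion}. Appendix \ref{sec:pf_clt} contains the proofs of Theorem \ref{thm:clt} and Proposition \ref{ppn:variance}. Theorem \ref{thm:moments} and Corollary \ref{cor:graphs} are proved in Appendices \ref{sec:pf_moments} and \ref{sec:pf_graphs}. The examples are in Appendix \ref{sec:examples}.

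\section{Proof of Theorem \ref{thm:rate}}\label{sec:proof}

We drop the index $n$ and work in a more general setting. Fix $r\ge1$, a finite set $V$, and i.i.d.\ $\mathrm{Ber}(p)$ variables $\{X_v\}_{v\in V}$, and put $q=1-p$. A \emph{positive polynomial} is a sum
$$T=\sum_ea_eX_e,\qquad a_e\ge0,$$
over sets $e\subseteq V$ with $1\le|e|\le r$. The letters $e,f,A$ always denote sets of this kind. The \emph{weights} of $T$ are
$$w_A=\sum_{e\supseteq A}a_e\,p^{|e\setminus A|}.$$
We write $w_v=w_{\{v\}}$ and $\bw(U)=\max_{A\subseteq U}w_A$ for non-empty $U\subseteq V$. Define
$$M_k=q\sum_Ap^{|A|}w_A^k,\qquad L=q\sum_Ap^{|A|}w_A^2(1\wedge w_A).$$

\begin{theorem}\label{thm:poly}
Let $T$ be a positive polynomial with $\vr[T]=1$, and let $Z=T-\Ex[T]$. Then $\Kol(Z)\vee\Wass(Z)\lesssim L$. If $p<\frac12$, then $\Kol(Z)\wedge\Wass(Z)\gtrsim(1-2p)^4L$.
\end{theorem}

Theorem \ref{thm:rate} is the case where $a_e=t_H(e)/\sigma_n$ for $|e|=r$ and $a_e=0$ otherwise.

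\subsection{Moment Estimates}

In this subsection the variance of $T$ is arbitrary. Substituting $X_v=p+(X_v-p)$ gives the orthogonal expansion
\begin{equation}\label{eq:hoeffding}
T-\Ex[T]=\sum_Aw_A\prod_{v\in A}(X_v-p),\qquad\vr[T]=\sum_A(pq)^{|A|}w_A^2 .
\end{equation}
From $p^{|A|}w_A=\sum_{e\supseteq A}a_ep^{|e|}$ we obtain
\begin{equation}\label{eq:basic}
\sum_Ap^{|A|}w_A\le2^r\Ex[T],\qquad\sum_{A\ni v}p^{|A|}w_A\le2^rp\,w_v,\qquad w_A\le p^{1-r}w_v\quad(v\in A).
\end{equation}
It follows that
\begin{equation}\label{eq:M2}
\vr[T]\le M_2\le4^r\vr[T].
\end{equation}
Indeed, the first inequality, and the second for $p\le\frac12$, follow from \eqref{eq:hoeffding}. For $p>\frac12$, \eqref{eq:basic} gives $M_2\le4^rpq\sum_vw_v^2\le4^r\vr[T]$.

For a tuple $\mathbf e=(e_1,\dots,e_k)$, put $U(\mathbf e)=e_1\cup\dots\cup e_k$ and $\nu(\mathbf e)=a_{e_1}\cdots a_{e_k}\,p^{|U(\mathbf e)|}$. If every $e_i$ contains $A$, then $|U(\mathbf e)|\le|A|+\sum_i|e_i\setminus A|$. Expanding $w_A^k$ therefore gives
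\begin{equation}\label{eq:common}
\sum_Ap^{|A|}w_A^k\le2^r\sum_{\mathbf e:\,e_1\cap\dots\cap e_k\ne\emptyset}\nu(\mathbf e).
\end{equation}

Call $\mathbf e$ \emph{connected} if the graph on $\{1,\dots,k\}$ that joins $i$ and $j$ when $e_i\cap e_j\neq\emptyset$ is connected. Let $\mathcal K_k$ be the set of connected $k$-tuples. The next lemma is a converse to \eqref{eq:common}. As in \cite[Lemma C.3]{BDM}, we sum out one set at a time. Here we start from the heaviest subset of the union, which removes the need for a truncation.

\begin{lemma}\label{lm:connected}
For every $k\ge1$ and every function $\psi:[0,\infty)\to[0,\infty)$,
$$\sum_{\mathbf e\in\mathcal K_k}\nu(\mathbf e)\,\psi\big(\bw(U(\mathbf e))\big)\lesssim_k\sum_Ap^{|A|}w_A^k\,\psi(w_A).$$
\end{lemma}

\begin{proof}
Given $\mathbf e\in\mathcal K_k$, choose $A\subseteq U(\mathbf e)$ with $w_A=\bw(U(\mathbf e))$. By connectedness, the tuple can be reordered so that each $e_i$ meets $U_{i-1}:=A\cup e_1\cup\dots\cup e_{i-1}$. Reordering costs a factor $k!$ in the sum. We then have
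$$\nu(\mathbf e)=p^{|A|}\prod_{i=1}^ka_{e_i}p^{|e_i\setminus U_{i-1}|},\qquad\text{and}\qquad\bw(e_i)\le w_A\ \text{ for all } i.$$
Fix $A,e_1,\dots,e_{i-1}$, and group the admissible $e_i$ according to $C=e_i\cap U_{i-1}$. There are at most $2^{kr}$ groups. In each of them $C\neq\emptyset$ and $w_C\le w_A$, and the sum of $a_{e_i}p^{|e_i\setminus C|}$ is at most $w_C$. Summing over $e_k,\dots,e_1$ in turn, and then over $A$, proves the lemma.
\end{proof}

Two simple facts will be used for truncation. First,
\begin{equation}\label{eq:cov}
\cov(X_e,X_f)=p^{|e\cup f|}(1-p^{|e\cap f|})\le rq\,p^{|e\cup f|}\ind\{e\cap f\ne\emptyset\}.
\end{equation}
Second, if $T'$ consists of some of the terms of $T$ with $\bw(e)\le\e$, then its weights satisfy
\begin{equation}\label{eq:trunc}
w'_A\le w_A\ind\{w_A\le\e\}.
\end{equation}

\subsection{A Zero-Bias Coupling}

From now on $\vr[T]=1$, so that $0<L\le M_2\lesssim1$. For a function $F$ of the $X_v$, let $F^{K\to x}$ be the result of setting the coordinates in $K$ equal to $x$, and let $D_vF=F^{v\to1}-F^{v\to0}$. We regard $Z$ as a function on $[0,1]^V$. It is affine and non-decreasing in each coordinate. For non-empty $K$, put
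\begin{equation}\label{eq:Delta}
\Delta_K:=Z^{K\to1}-Z^{K\to0}=\sum_{e\cap K\ne\emptyset}a_eX_{e\setminus K},\qquad\text{so that}\qquad\Ex[\Delta_K]\le2^{|K|}\,\bw(K).
\end{equation}

We now construct a variable with the zero-bias distribution of Goldstein and Reinert \cite{GR}. Order $V$, and let $e_{<v}$ and $e_{\le v}$ be the corresponding initial parts of $e$. For $v\in e\cap f$, define
$$\pi(e,f,v)=q\,a_ea_f\,p^{|e|+|f\setminus e_{\le v}|}.$$

\begin{lemma}\label{lm:zerobias}
The numbers $\pi(e,f,v)$ sum to $1$. Let $(e,f,v)\sim\pi$ and $\tau\sim\mathrm{Unif}[0,1]$ be independent of each other and of the sampling indicators. Put $K=e_{\le v}\cup f$ and $Z^*=Z^{K\setminus\{v\}\to1,\;v\to\tau}$. Then:
\begin{enumerate}
\item[(a)] $\Ex[Z\phi(Z)]=\Ex[\phi'(Z^*)]$ for every Lipschitz $\phi$ and every Borel version of $\phi'$.
\item[(b)] $\Ex[1\wedge\bw(K)]\lesssim L$.
\item[(c)] $\Ex[\eta(K)]\ge\sum_A(pq)^{|A|}w_A^2\,\eta(A)$ for every non-negative, non-decreasing set function $\eta$.
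\end{enumerate}
\end{lemma}

\begin{proof}
For any $F$, setting the coordinates of $e$ to $1$ one at a time gives
\begin{equation}\label{eq:telescope}
\cov(X_e,F)=p^{|e|}\,\Ex[F^{e\to1}-F]=q\,p^{|e|}\sum_{v\in e}\Ex\big[(D_vF)^{e_{<v}\to1}\big].
\end{equation}
The choice $F=X_f$ shows that $\sum_v\pi(e,f,v)=a_ea_f\cov(X_e,X_f)$. Hence $\pi$ has total mass $\vr[T]=1$.

For (a), note that
$$D_v\phi(Z)=\sum_{f\ni v}a_fX_{f\setminus\{v\}}\int_0^1\phi'(Z^{v\to t})\,\mathrm dt .$$
Insert this in \eqref{eq:telescope}, multiply by $a_e$, and sum over $e$. The identity $\Ex[X_SF]=p^{|S|}\Ex[F^{S\to1}]$, with $S=f\setminus e_{\le v}$, then gives (a).

Since $\pi(e,f,v)\le q\,\nu(e,f)$, part (b) follows from Lemma \ref{lm:connected} with $k=2$ and $\psi(x)=1\wedge x$.

By \eqref{eq:hoeffding}, the marginal mass of $f$ is $a_f\cov(X_f,Z)=a_fp^{|f|}\sum_{A\subseteq f}q^{|A|}w_A$. Since $K\supseteq f$,
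$$\Ex[\eta(K)]\ge\sum_fa_fp^{|f|}\sum_{A\subseteq f}q^{|A|}w_A\,\eta(A)=\sum_A(pq)^{|A|}w_A^2\,\eta(A).\qedhere$$
\end{proof}

Note that $|K|\le2r$, and that both $Z$ and $Z^*$ lie in the interval $[Z^{K\to0},Z^{K\to1}]$.

\subsection{Anti-Concentration}

We must bound the probability that this interval contains a given point. We first treat intervals of deterministic length, following the concentration inequality approach to Stein's method \cite{CGS,CS}.

\begin{lemma}\label{lm:anti}
Let $F$ be obtained from $Z$ by fixing the coordinates in a set $J$, with $|J|\le4r$, to arbitrary values in $\{0,1\}$. Then $\Pr(|F-z|\le h)\lesssim h+L$ for all $z\in\mathbb R$ and $h\ge0$.
\end{lemma}

\begin{proof}
Put $\e=C_1L$, where $C_1$ is a large constant depending on $r$. We may assume that $\e$ is smaller than any given constant, since otherwise $L\gtrsim1$ and there is nothing to prove. Write $T=W+W_1+W_2$. Here $W_1$ contains the terms with $\bw(e)>\e$, and $W_2$ contains those with $\bw(e)\le\e$ and $e\cap J\neq\emptyset$. By \eqref{eq:cov} and Lemma \ref{lm:connected},
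$$\vr[W_1]\lesssim q\sum_Ap^{|A|}w_A^2\,\ind\{w_A>\e\}\le L/\e=1/C_1 .$$
The weights of $W_2$ are at most $\e$ by \eqref{eq:trunc}. Since all its terms meet $J$, we have $\Ex[W_2]\le|J|\e$. Then \eqref{eq:hoeffding} and \eqref{eq:basic} give $\vr[W_2]\le2^r|J|\e^2$. So for $C_1$ large and $\e$ small, the standard deviation of $W$ lies in $[\frac12,\frac32]$. Since $W$ does not involve $J$, we also have $D_vF\ge D_vW\ge0$ for all $v$.

It suffices to treat $h\ge C_2\e$, with $C_2$ another large constant. Let $\xi_v=X_vD_vW$, which is the sum of the terms of $W$ that contain $v$. Define
$$\Gamma=q\sum_v\xi_v(h\wedge\xi_v),\qquad\Gamma_k=q\sum_v\xi_v^k\quad(k=2,3).$$
Let $\phi(x)=(-2h)\vee((x-z)\wedge2h)$. Then $D_v\phi(F)\ge0$ always. If $|F-z|\le h$ and $X_v=1$, then $D_v\phi(F)=\phi(F)-\phi(F-D_vF)\ge h\wedge\xi_v$. Therefore
\begin{equation}\label{eq:Gamma}
\Ex\big[\Gamma\,\ind\{|F-z|\le h\}\big]\le pq\sum_v\Ex[D_vW\,D_v\phi(F)]=\Ex\Big[\phi(F)\sum_v(X_v-p)D_vW\Big]\le3rh .
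\end{equation}
For the last step, note that $\sum_v(X_v-p)D_vW$ is the expansion \eqref{eq:hoeffding} of $W$ with the term indexed by $A$ multiplied by $|A|$. Its $L^2$ norm is thus at most $3r/2$.

It remains to show that $\Gamma$ is rarely small. We have $\Gamma\ge\Gamma_2-\Gamma_3/h$ and
$$\Ex[\Gamma_2]=pq\sum_v\Ex[(D_vW)^2]\ge\vr[W]\ge\tfrac14 .$$
Moreover, $\Gamma_k=q\sum_{\mathbf e}|e_1\cap\dots\cap e_k|\,a_{e_1}\cdots a_{e_k}X_{U(\mathbf e)}$, where the sum is over $k$-tuples of terms of $W$. Two non-zero summands are independent unless together they form a connected $2k$-tuple. Apply Lemma \ref{lm:connected} to $W$ with $\psi=1$, and use \eqref{eq:trunc} and $M_2\lesssim1$. This gives
$$\Ex[\Gamma_3]\lesssim\e,\qquad\vr[\Gamma_2]\lesssim\e^2,\qquad\vr[\Gamma_3]\lesssim\e^4 .$$
For $C_2$ large, $\Gamma_2-\Gamma_3/h$ therefore has mean at least $\frac15$ and variance $\lesssim\e^2$. By Chebyshev's inequality, $\Pr(\Gamma<\frac1{10})\lesssim\e^2\lesssim L$. Finally, \eqref{eq:Gamma} gives $\Pr(|F-z|\le h)\le30rh+\Pr(\Gamma<\frac1{10})$.
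\end{proof}

The length $\Delta_K$ of our interval is random and depends on its endpoints. To deal with this, we dominate the indicator of $\{\Delta_K>h\}$ by a polynomial with non-negative coefficients and apply Lemma \ref{lm:anti} to each monomial.

\begin{lemma}\label{lm:crossing}
For every fixed non-empty $K$ with $|K|\le2r$ and every $z\in\mathbb R$,
$$\Pr\big(Z^{K\to0}\le z<Z^{K\to1}\big)\lesssim L+\bw(K).$$
\end{lemma}

\begin{proof}
Put $F=Z^{K\to0}$, and write $\Delta_K=\sum_Sb_SX_S$ with $b_S\ge0$. In this proof $S$ and $B$ range over the subsets of $V\setminus K$ of size at most $r$, \emph{including the empty set}, with $X_\emptyset=1$. Let $u_B=\sum_{S\supseteq B}b_Sp^{|S\setminus B|}$. By \eqref{eq:Delta},
\begin{equation}\label{eq:u}
\sum_Bp^{|B|}u_B\le2^r\Ex[\Delta_K]\lesssim\bw(K).
\end{equation}
For $h>0$, let $P_h$ be the sum of those terms $b_SX_S$ for which $u_B\le h$ for all $B\subseteq S$. Define
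$$Q_h=\sum_{B:\,u_B>h}X_B+\frac{P_h^2}{h^2}.$$
When the first sum vanishes, $\Delta_K=P_h$. Hence $\ind\{\Delta_K>h\}\le Q_h$. Grouping pairs $S,S'$ by $B=S\cap S'$ gives $\Ex[P_h^2]\le\sum_{B:u_B\le h}p^{|B|}u_B^2$, and so
$$\Ex[Q_h]\le\sum_Bp^{|B|}\big(1\wedge u_B^2/h^2\big).$$

Now $Q_h$ is a non-negative combination of monomials $X_I$ with $I\cap K=\emptyset$ and $|I|\le2r$. For $h\ge L$, Lemma \ref{lm:anti} with $J=K\cup I$ gives
$$\Ex\big[X_I\ind\{|F-z|\le2h\}\big]=p^{|I|}\,\Pr\big(|F^{I\to1}-z|\le2h\big)\lesssim h\,\Ex[X_I].$$
Consequently $\Pr(\Delta_K>h,\,|F-z|\le2h)\lesssim h\,\Ex[Q_h]$.

The event in the lemma is $\{0\le z-F<\Delta_K\}$. On this event, either $|F-z|\le L$, or $h<z-F\le2h$ for some $h\in\{L,2L,4L,\dots\}$. In the second case $\Delta_K>h$. Summing over these values of $h$, we find that its probability is
$$\lesssim L+\sum_Bp^{|B|}\sum_h\big(h\wedge u_B^2/h\big)\le L+4\sum_Bp^{|B|}u_B .$$
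The lemma now follows from \eqref{eq:u}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly} (Upper Bound)}

We use the following standard facts about Stein's equation \cite[Lemmas 2.3 and 2.4]{CGS}. First, $\Wass(Z)$ is at most the supremum of $|\Ex[\phi'(Z)-Z\phi(Z)]|$ over functions with $|\phi'|\le1$ and $|\phi''|\le2$. Second, for each $z$ the equation
$$\phi_z'(x)=x\phi_z(x)+\ind\{x\le z\}-\Phi(z)$$
has a Lipschitz solution for which $x\phi_z(x)$ is increasing and bounded by $1$ in absolute value.

The first fact, Lemma \ref{lm:zerobias}(a) and (b), and \eqref{eq:Delta} give
$$\Wass(Z)\le2\,\Ex[1\wedge|Z-Z^*|]\le2\,\Ex[1\wedge\Delta_K]\lesssim\Ex[1\wedge\bw(K)]\lesssim L.$$
By the second fact, $\Pr(Z\le z)-\Phi(z)=\Ex[\phi_z'(Z)]-\Ex[\phi_z'(Z^*)]$, where $\phi_z'$ has total variation at most $3$. Hence
$$\Kol(Z)\le3\sup_y|\Pr(Z\le y)-\Pr(Z^*\le y)|\le3\sup_y\Pr\big(Z^{K\to0}\le y<Z^{K\to1}\big).$$
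Condition on $K$ and apply Lemma \ref{lm:crossing}. The right side is then $\lesssim L+\Ex[1\wedge\bw(K)]\lesssim L$. \qed

\subsection{Proof of Theorem \ref{thm:poly} (Lower Bound)}

Assume $\gamma:=1-2p>0$. Then $q>\frac12$, so bounded powers of $q$ can be absorbed in the constants. For $b\ge2$, define
$$g(x)=(x-b)\wedge0,\qquad\eta(U)=\Ex[g(Z^{U\to1})-g(Z)]\quad(U\subseteq V).$$
The function $g$ is concave and non-decreasing, and $\eta$ is non-negative and non-decreasing.

\begin{lemma}\label{lm:concave}
There is $b\geq 2$, depending only on $r$, such that $\Ex[g(Z^*)]-\Ex[g(Z)]\gtrsim\gamma L$.
\end{lemma}

\begin{proof}
Fix $(e,f,v)$, and put $y_j=Z^{K\setminus\{v\}\to1,\,v\to j}$ for $j=0,1$. Then $Z^*=(1-\tau)y_0+\tau y_1$ and $Z\le y_{X_v}$. By concavity and monotonicity,
\begin{align*}
\Ex[g(Z^*)]\ge\tfrac12\Ex[g(y_0)+g(y_1)]&=\frac1{2q}\Ex[q\,g(y_0)+p\,g(y_1)]+\frac\gamma{2q}\Ex[g(y_1)]\\
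&\ge\frac1{2q}\Ex[g(Z)]+\frac\gamma{2q}\Ex[g(Z^{K\to1})]=\Ex[g(Z)]+\frac\gamma{2q}\,\eta(K),
\end{align*}
where we used $1+\gamma=2q$. We now average over $(e,f,v)$. By Lemma \ref{lm:zerobias}(c), it suffices to show that $\sum_Ap^{|A|}w_A^2\,\eta(A)\gtrsim L$.

Let $Y_A=\sum_{e\supseteq A}a_eX_{e\setminus A}$. It has mean $w_A$, and $Y_A\le\Delta_A$. Restricting to the event that no vertex of $A$ is sampled, and then using $Z^{A\to0}\le Z$, we obtain
$$\eta(A)\ge q^{|A|}\,\Ex\big[g(Z^{A\to0}+Y_A)-g(Z^{A\to0})\big]\ge2^{-r}\,\Ex\big[(1\wedge Y_A)\ind\{Z\le b-1\}\big].$$
Thus $\sum_Ap^{|A|}w_A^2\,\eta(A)\ge2^{-r}(I_1-I_2)$, where
$$I_1=\sum_Ap^{|A|}w_A^2\,\Ex[1\wedge Y_A],\qquad I_2=\sum_Ap^{|A|}w_A^2\,\Ex\big[(1\wedge Y_A)\ind\{Z>b-1\}\big].$$

For $y\ge0$ and $\lambda\ge1$ we have $1\wedge y\ge y/\lambda-y^2/\lambda^2$. Take $\lambda=M(1\vee w_A)$ with $M\ge1$, and note that $p^{|A|}\Ex[Y_A^2]=\sum_{e,f\supseteq A}\nu(e,f)$. This gives
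$$I_1\ge\frac LM-\frac1{M^2}\sum_A(1\wedge w_A)^2\sum_{e,f\supseteq A}\nu(e,f)\ge\frac LM-\frac{2^r}{M^2}\sum_{(e,f)\in\mathcal K_2}\nu(e,f)\,\big(1\wedge\bw(e\cup f)\big).$$
The last sum is $\lesssim L$ by Lemma \ref{lm:connected}. Choosing $M$ to be a large constant gives $I_1\gtrsim L$.

In $I_2$, the sets with $w_A>1$ contribute $\lesssim L\,\Pr(Z>b-1)\lesssim L/b$. For the other sets, we use $Z^{e\setminus A\to1}\le|Z|+\Delta_e$. Markov's inequality and \eqref{eq:Delta} give
$$\Ex\big[Y_A\ind\{Z>b-1\}\big]=\sum_{e\supseteq A}a_ep^{|e\setminus A|}\,\Pr\big(Z^{e\setminus A\to1}>b-1\big)\lesssim\frac1b\sum_{e\supseteq A}a_ep^{|e\setminus A|}(1+\bw(e)).$$
So the sets with $w_A\le1$ contribute
$$\lesssim\frac1b\sum_ea_ep^{|e|}\,(1\wedge\bw(e))^2(1+\bw(e))\lesssim\frac Lb .$$
The last step is Lemma \ref{lm:connected} with $k=1$, together with $(1\wedge x)^2(1+x)\le2x(1\wedge x)$. The constants here do not depend on $b$, so $I_2\le I_1/2$ when $b$ is a large constant.
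\end{proof}

Fix this $b$. To finish the proof, we replace $g$ by the derivative of a compactly supported function. Let $\chi$ be a fixed smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $R\ge b$, put
$$\phi(x)=\tfrac12\,g(x)^2\chi(x/R).$$
Then $\phi$ is supported on $[-2R,b]$ and $\phi'$ is Lipschitz, with $|\phi|\lesssim R^2$, $|\phi'|\lesssim R$, and $|\phi''|\lesssim1$. The function $\rho=\phi'-g$ vanishes on $[-R,\infty)$ and has Lipschitz constant $\lesssim1$.

Condition on $(e,f,v)$, and put $F=Z^{K\to0}$. Since $Z,Z^*\in[F,F+\Delta_K]$,
$$|\rho(Z^*)-\rho(Z)|\lesssim(|F|\wedge\Delta_K)\,\ind\{F<-R\}.$$
We have $\Ex[F^2]\le q^{-|K|}\Ex[Z^2]\le4^r$, so $\Ex[|F|\ind\{F<-R\}]\lesssim1/R$. Also, $\Delta_K$ is non-decreasing in the $X_v$ and $\ind\{F<-R\}$ is non-increasing. By Harris's inequality \cite{Harris} their covariance is at most zero, so
$$\Ex[\Delta_K\ind\{F<-R\}]\le\Ex[\Delta_K]\,\Pr(F<-R)\lesssim\bw(K)/R .$$
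Taking the smaller of these two bounds and applying Lemma \ref{lm:zerobias}(b) gives $\Ex|\rho(Z^*)-\rho(Z)|\lesssim L/R$.

Now choose $R=C/\gamma$ with $C$ a large constant, and let $\zeta(x)=x\phi(x)-\phi'(x)$. By Lemmas \ref{lm:zerobias}(a) and \ref{lm:concave},
$$\Ex[\zeta(Z)]=\Ex[\phi'(Z^*)]-\Ex[\phi'(Z)]\gtrsim\gamma L .$$
The function $\zeta$ has mean zero under $N(0,1)$. It is Lipschitz, with $|\zeta'|\lesssim R^2$, and is supported on $[-2R,b]$. Integration by parts gives
$$\gamma L\lesssim R^2\int_{-2R}^b|\Pr(Z\le z)-\Phi(z)|\,\mathrm dz\lesssim R^3\big(\Kol(Z)\wedge\Wass(Z)\big),$$
which is the lower bound. \qed

\section{Discussions and Future Directions}\label{sec:discussion}

For sampling ratios bounded below $\frac12$, the local counts determine the error of the normal approximation up to a constant. For $p_n\ge\frac12$ we have an upper bound and a criterion for normality, but not the exact order. Example \ref{ex:half} shows that a different expression is needed at $p_n=\frac12$. We have not tried to optimize the power of $1-2p_n$ in Theorem \ref{thm:rate}(b).

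Theorem \ref{thm:poly} uses only that the coefficients are non-negative, so it also applies to induced and weighted motif counts. Two natural questions remain. One is whether the coverage error of the interval in Proposition \ref{ppn:variance} is $O(L(H,G_n))$. The other, raised in \cite{BDM}, concerns sampling a fixed number of vertices without replacement.

\appendix

\section{Proofs of Theorem \ref{thm:clt} and Proposition \ref{ppn:variance}}\label{sec:pf_clt}

We keep the notation of Section \ref{sec:proof}, with $\vr[T]=1$. All quantities now depend on $n$.

\subsection{Proof of Theorem \ref{thm:clt}}

The expression in (c) equals $\Lambda(\e)=q\sum_Ap^{|A|}w_A^2\ind\{w_A>\e\}$. For $\e\le1$ we have $\e\Lambda(\e)\le L\le\e M_2+\Lambda(\e)$. By \eqref{eq:M2}, (b) and (c) are therefore equivalent. Theorem \ref{thm:poly} shows that (b) implies (a).

If $p\ge c>0$, then \eqref{eq:basic} and \eqref{eq:M2} give
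\begin{equation}\label{eq:vertices}
pq\sum_vw_v^2\asymp_c1,\qquad L\asymp_cpq\sum_vw_v^2(1\wedge w_v).
\end{equation}
If also $q\ge c$, it follows that $\sigma_n^2\asymp_c\sum_vt_H(\{v\})^2$ and $\max_vw_v^3\lesssim_cL\lesssim_c\max_vw_v$. Thus (b) is equivalent to \eqref{eq:noether} in this case.

It remains to show that (a) implies (b). Suppose that (a) holds and (b) fails. Passing to a subsequence, we may assume that $L$ is bounded away from $0$ and that $p\to p_0\in[0,1]$.

\medskip
\noindent\emph{Case} 1: $p_0<\frac12$. Since (a) gives $\Kol(Z)\to0$, this contradicts the lower bound in Theorem \ref{thm:poly}.

\medskip
\noindent\emph{Case} 2: $p_0=1$. Let $Z_1=\sum_vw_v(X_v-p)$. By \eqref{eq:hoeffding}, $\Ex[(Z-Z_1)^2]\le qM_2\to0$. Hence $s^2:=\vr[Z_1]\to1$ and $-Z_1/s\dto N(0,1)$. But $-Z_1/s$ is a standardized positive polynomial of degree one in the $\mathrm{Ber}(q)$ variables $1-X_v$, with weights $w_v/s$. Since $q\to0$, the lower bound in Theorem \ref{thm:poly} applies to it and gives $pq\sum_vw_v^2(1\wedge w_v)\to0$. By \eqref{eq:vertices}, $L\to0$, a contradiction.

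\medskip
\noindent\emph{Case} 3: $\frac12\le p_0<1$. We split off the influential vertices, and show that their contribution has tails too light to be Gaussian.

Label the vertices $1,2,\dots$ so that $w_1\ge w_2\ge\cdots$, adding vertices of weight zero so that the vertex set is $\mathbb N$. The weights are bounded, by \eqref{eq:hoeffding}. Along a further subsequence, $w_A\to c_A$ for every $A$. By \eqref{eq:vertices}, \eqref{eq:basic}, and Fatou's lemma,
\begin{equation}\label{eq:c}
c_1>0,\qquad\sum_vc_v^2<\infty,\qquad\sum_{A\ni v}c_A\le Cc_v
\end{equation}
for a constant $C$. Let $\beta_1,\beta_2,\dots$ be i.i.d.\ $\mathrm{Ber}(p_0)$, write $[k]=\{1,\dots,k\}$, and define
$$S_k=\sum_{A\subseteq[k]}c_A\prod_{v\in A}(\beta_v-p_0).$$
This is a martingale with $\Ex[S_k^2]\le1$. It converges almost surely and in $L^2$ to a centered variable $S$, with $\vr[S]\ge p_0(1-p_0)c_1^2>0$.

Split the expansion \eqref{eq:hoeffding} as $Z=Z_{\le k}+Z_{>k}+R_k$, according to whether $A$ is contained in $[k]$, is disjoint from $[k]$, or neither. The first two parts are independent, and $Z_{\le k}\dto S_k$ for fixed $k$. Every set in the third part contains a vertex of $[k]$ and a vertex of weight at most $w_{k+1}$. So \eqref{eq:basic} gives
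$$\limsup_{n\to\infty}\Ex[R_k^2]\lesssim c_{k+1}\sum_{v\le k}c_v .$$
The right side tends to $0$ as $k\to\infty$, by dominated convergence, because $c_{k+1}c_v\le c_v^2$ for $v\le k$. We can thus choose $k=k_n\to\infty$ so slowly that $Z_{\le k_n}\dto S$ and $R_{k_n}\to0$ in $L^2$. The variables $Z_{>k_n}$ are bounded in $L^2$, so they converge in distribution along a subsequence. By (a), $N(0,1)$ is then the law of $S+S'$ for some $S'$ independent of $S$. Cram\'er's theorem \cite{Cramer} states that independent summands of a normal variable are normal or constant. Hence $\log\Ex[\exp(tS)]=t^2\vr[S]/2$.

On the other hand, $|S_k-S_{k-1}|\le Cc_k$ by \eqref{eq:c}, where $S_0=0$. Bound the conditional moment generating function of each increment either trivially or by Hoeffding's lemma, and apply Fatou's lemma. For $t>0$ this gives
$$\frac1{t^2}\log\Ex[\exp(tS)]\le\sum_k\Big(\frac{Cc_k}t\wedge\frac{C^2c_k^2}2\Big).$$
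The right side tends to $0$ as $t\to\infty$, by dominated convergence. This contradicts $\vr[S]>0$. \qed

\subsection{Proof of Proposition \ref{ppn:variance}}

The ratio $\widehat\sigma_n^2/\sigma_n^2=\sum_{e,f}a_ea_f(1-p^{|e\cap f|})X_{e\cup f}$ has mean $1$. Write it as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the pairs with $\bw(e)\le1$ and $\bw(f)\le1$. By \eqref{eq:cov} and Lemma \ref{lm:connected},
$$\Ex[\Sigma_2]\lesssim q\sum_Ap^{|A|}w_A^2\,\ind\{w_A>1\}\le L .$$
Two non-zero terms of $\Sigma_1$ are independent unless they form a connected quadruple. Apply Lemma \ref{lm:connected} to the polynomial formed by the terms with $\bw(e)\le1$, and use \eqref{eq:trunc}. This gives
$$\vr[\Sigma_1]\lesssim q^2\sum_Ap^{|A|}w_A^4\,\ind\{w_A\le1\}\le L .$$
Since $\Sigma_2\ge0$ and $L\lesssim1$, we conclude that $\Ex|\Sigma_1+\Sigma_2-1|\lesssim\sqrt L$. The coverage statement follows from Theorem \ref{thm:clt} and Slutsky's theorem. \qed

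\section{Proof of Theorem \ref{thm:moments}}\label{sec:pf_moments}

By the Cauchy--Schwarz inequality and \eqref{eq:M2},
\begin{equation}\label{eq:LM}
L\le M_3\le\sqrt{M_2M_4}\lesssim\sqrt{M_4}.
\end{equation}
We compare $M_3$ and $M_4$ with the cumulants $\kappa_3(Z)=\Ex[Z^3]$ and $\kappa_4(Z)=\Ex[Z^4]-3$. The first four cumulants of $\mathrm{Ber}(p)$ are
$$\lambda_1=p,\qquad\lambda_2=pq,\qquad\lambda_3=pq(1-2p),\qquad\lambda_4=pq(1-6pq).$$

\begin{lemma}\label{lm:cumulant}
Let $k\in\{3,4\}$, and suppose $\lambda_1,\dots,\lambda_k\ge0$. Then $\kappa_k(Z)\ge2^{-r}\frac{\lambda_k}{pq}M_k$.
\end{lemma}

\begin{proof}
By multilinearity, $\kappa_k(Z)=\sum_{\mathbf e}a_{e_1}\cdots a_{e_k}\,\kappa(X_{e_1},\dots,X_{e_k})$. For a given $\mathbf e$, form an array whose $i$-th row has a cell $(i,v)$, carrying the variable $X_v$, for each $v\in e_i$. The Leonov--Shiryaev formula \cite{LS} expresses $\kappa(X_{e_1},\dots,X_{e_k})$ as a sum over the partitions of the cells whose blocks connect all the rows. Each partition contributes the product of the joint cumulants of its blocks. A block involving two different vertices has cumulant $0$, and a block of $j$ cells at a single vertex has cumulant $\lambda_j$. So all contributions are non-negative.

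Suppose $v\in e_1\cap\dots\cap e_k$. Every partition having $\{(1,v),\dots,(k,v)\}$ as a block connects all the rows. By the moment-cumulant formula for the remaining cells, these partitions contribute $\lambda_kp^{|U(\mathbf e)|-1}$ in total. Therefore
$$\kappa_k(Z)\ge\frac{\lambda_k}p\sum_{\mathbf e:\,e_1\cap\dots\cap e_k\neq\emptyset}\nu(\mathbf e),$$
and the lemma follows from \eqref{eq:common}.
\end{proof}

For $p<\frac12$, Lemma \ref{lm:cumulant} gives $L\le M_3\lesssim\Ex[Z^3]/(1-2p)$. With Theorem \ref{thm:poly}, this proves (a) and the first inequality in (b).

Next, $\kappa(X_{e_1},X_{e_2},X_{e_3})$ vanishes unless $\mathbf e\in\mathcal K_3$. It is a fixed linear combination of products of moments, each of which is at most $p^{|U(\mathbf e)|}$. So Lemma \ref{lm:connected} gives $\Ex[Z^3]\lesssim M_3$ for $p<\frac12$. For $p<p_*$, Lemma \ref{lm:cumulant} gives $M_4\lesssim\kappa_4(Z)/(1-6pq)$. The second inequality in (b) now follows from \eqref{eq:LM}. Part (c) is Example \ref{ex:hub}. \qed

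\section{Proof of Corollary \ref{cor:graphs}}\label{sec:pf_graphs}

By Theorem \ref{thm:rate}, it suffices to find the order of $L$. Write $N=N(H,G_n)$. For $0<\e\le1$ and $w\ge0$ we have $w^2\le\e w+\e^{-1}w^2(1\wedge w)$. Hence, by \eqref{eq:basic},
$$1\le M_2\le\frac{2^r\e\,p^rN}{\sigma_n}+\frac L\e .$$
Take $\e=1\wedge\sigma_n/(2^{r+1}p^rN)$. This gives the first inequality below, and \eqref{eq:M2} gives the second:
\begin{equation}\label{eq:sandwich}
1\wedge\frac{\sigma_n}{p^rN}\lesssim L\lesssim1\wedge\max_Aw_A .
\end{equation}
Also, $\sigma_n^2\asymp\sum_Ap^{2r-|A|}t_H(A)^2$ by \eqref{eq:hoeffding}.

\medskip
\noindent(a) Since $H$ is connected, the local counts are integers bounded in terms of $r$ and $D$. Thus $\sigma_n^2\asymp_Dp^rN$ and $\max_Aw_A\lesssim_D1/\sigma_n$. Now apply \eqref{eq:sandwich}.

\medskip
\noindent(b) We have $t_H(A)\lesssim n^{r-|A|}$, and $\sum_vt_H(\{v\})^2\ge N^2/n$ by the Cauchy--Schwarz inequality. Thus $\sigma_n^2\asymp_c(np)^{2r-1}$ and $\max_Aw_A\lesssim(np)^{r-1}/\sigma_n$. Again \eqref{eq:sandwich} gives the claim.

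\medskip
\noindent(c) Put $\mu=(np)^r\theta_n^{|E(H)|}$. The usual variance estimate \cite[Lemma 3.5]{JLR} gives $\vr[N]/\Ex[N]^2\lesssim1/\Psi_n\to0$, so $p^rN=\Theta_P(\mu)$. Let
$$J_k=\sum_Ap^{|A|}\big(p^{r-|A|}t_H(A)\big)^k .$$
By \eqref{eq:common}, $J_k\lesssim\sum p^{|V(H_1)\cup\dots\cup V(H_k)|}$, where the sum is over $k$-tuples of copies with a common vertex. Take expectations over $G_n$, adding the copies one at a time. The first contributes a factor $\lesssim\mu$. Each later copy meets the union of the earlier ones in a subgraph $F$ with at least one vertex, and contributes a factor $\lesssim_k(np)^{r-|V(F)|}\theta_n^{|E(H)|-|E(F)|}\le\mu/\Psi_n$. Hence $J_k=O_P(\mu^k/\Psi_n^{k-1})$.

Now let $F$ attain the minimum in $\Psi_n$, and let $\mathcal A$ be the family of vertex sets of copies of $F$ in $G_n$. Then $\sum_{A\in\mathcal A}t_H(A)\ge N$, and $p^{|V(F)|}|\mathcal A|=O_P(\Psi_n)$ by Markov's inequality. The Cauchy--Schwarz inequality gives
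$$J_2\ge\sigma_n^2\gtrsim\frac{(p^rN)^2}{p^{|V(F)|}|\mathcal A|},$$
so $\sigma_n^2=\Theta_P(\mu^2/\Psi_n)$. Therefore $L\le J_3/\sigma_n^3=O_P(\Psi_n^{-1/2})$, and \eqref{eq:sandwich} gives the matching lower bound. \qed

\section{Examples}\label{sec:examples}

The first example proves Theorem \ref{thm:moments}(c).

\begin{example}[The endpoints $\frac12$ and $p_*$]\label{ex:hub}
Fix $p\in(0,1)$ and a vertex of $H$. Let $B_n$ consist of $n$ copies of $H$ glued at that vertex, which we call $o$, and put $N=N(H,B_n)$. The components of $B_n-o$ have fewer than $r$ vertices, so every copy of $H$ contains $o$. Thus $T(H,B_n)=X_oT'$, where $T'$ is independent of $X_o$, $0\le T'\le N$, and $\Ex[T']=p^{r-1}N$. By symmetry, $t_H(\{u\})\le rN/n$ for $u\ne o$. Hence
$$\vr[T']\le\sum_{u\ne o}t_H(\{u\})^2\le r^2N^2/n .$$
So the bounded variables $T(H,B_n)/(p^{r-1}N)$ converge to $X_o$ in probability. It follows that $Z(H,B_n)$ converges, with all its moments, to $(X_o-p)/\sqrt{pq}$. In particular,
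$$\Ex[Z(H,B_n)^3]\to\frac{1-2p}{\sqrt{pq}},\qquad\Ex[Z(H,B_n)^4]-3\to\frac{1-6pq}{pq}.$$
These limits vanish at $p=\frac12$ and $p=p_*$, respectively.

For $H=K_2$ the graph $B_n$ is a star, which is used for the same purpose in \cite{ABD} and \cite[Example D.3]{BDM}. The latter gives the exceptional ratio as approximately $0.39$; by the computation above, it should be $p_*$.
\end{example}

The second example shows that the order $L(H,G_n)$ is not always attained at $p_n=\frac12$.

\begin{example}[No lower bound of order $L$ at $\frac12$]\label{ex:half}
Let $p=\frac12$ and $0<\e\le\frac12$. Form $G_n$ by adding disjoint copies of $H$ to $B_n$, with their number chosen so that the fraction of the variance due to $B_n$ tends to $\e^2$. Then $w_o\to2\e$, so $\liminf_nL(H,G_n)\ge2\e^3$. Also,
$$Z(H,G_n)\dto Z_\e:=\e\xi+\sqrt{1-\e^2}\,\mathcal N,$$
where $\xi$ is a uniform random sign and $\mathcal N$ is an independent standard normal variable. The limit law is continuous and the second moments are bounded, so both distances converge to those of $Z_\e$. Finally,
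$$\Pr(Z_\e\le z)-\Phi(z)=\Ex\Big[\Phi\Big(\frac{z-\e\xi}{\sqrt{1-\e^2}}\Big)\Big]-\Ex\Big[\Phi\Big(\frac{z-\e\mathcal N}{\sqrt{1-\e^2}}\Big)\Big].$$
The first three moments of $\xi$ and $\mathcal N$ agree, and $\Phi^{(4)}$ is bounded and integrable. By Taylor's formula, $\Kol(Z_\e)$ and $\Wass(Z_\e)$ are $O(\e^4)$. Since $\e$ can be arbitrarily small, neither distance is bounded below by a constant multiple of $L(H,G_n)$.
\end{example}

\end{document}
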